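\documentclass[a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\spann}{\operatorname{span}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\dH}{d_{\mathrm H}}
\newcommand{\sd}{\sigma_{\mathrm d}}
\newenvironment{enumi}{\begin{enumerate}[\upshape(i)]}{\end{enumerate}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
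\newtheorem{hyp}[de]{Hypothesis}
\theoremstyle{plain}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lemma}[de]{Lemma}
\newtheorem{theorem}[de]{Theorem}
\newtheorem{cor}[de]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[de]{Remark}

\title{Computing Klein-Gordon Spectra from Residuals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of R\"osler and Tretter that
the Klein-Gordon spectrum for a linearly decaying potential is computable from
point values in one limit, with a guaranteed enclosure. The algorithm tests
whether some spline has a small residual, and all integrals in this test are
evaluated exactly. Moreover, we show that an additional stopping rule yields
two-sided error bounds.
\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec:intro}

A finite-dimensional approximation of a spectral problem may produce points
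that do not belong to the spectrum (spectral pollution), and it may overlook
points that do (spectral invisibility). The Solvability Complexity Index (SCI)
Hierarchy of Hansen \cite{Hansen} and Ben-Artzi et al.\ \cite{AHS} sorts
problems by the number of limits needed to avoid both effects and by the error
bounds that are available. For differential operators given by point values of
their coefficients, see e.g.\ \cite{AHS}, \cite{CH}, \cite{Roesler}.

The Klein-Gordon equation leads to a quadratic operator pencil whose spectrum
consists of two real rays and of eigenvalues which need not be real. R\"osler
and Tretter \cite{RT} proved that one limit suffices to compute it, with a
one-sided error bound. Their proof, the only one we know of, approximates a
compact operator of Birman-Schwinger type in norm. This involves a truncation
in Fourier space, an approximation of the symbol, a spatial cut-off and a
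quadrature, and each error has to be tracked as the spectral parameter
approaches the rays \cite[Sect.~3--6]{RT}. More recently, Colbrook and Drysdale
\cite{CD} treated general nonlinear pencils by minimising residuals. In that
generality, spectra require at least two limits.

In this article we prove the theorem of \cite{RT} without approximating any
resolvent. We test the pencil itself on a space of splines. A small residual is
then a small residual for the true problem, so pollution does not occur. To
exclude invisibility we only have to approximate \emph{one function}, an
approximate eigenfunction, and a single integration by parts shows that it is
concentrated in a known box.

The individual tools are not new. The residual test by means of Gram matrices is
the method of \cite{Hansen}, \cite{AHS}, \cite{CH}, \cite{CD}. Spectral
enclosures are derived from the localisation of approximate eigenfunctions in
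\cite{CCL}; see also \cite{BLW} for unbounded operators. Lemma~\ref{lem:loc} is
a crude form of Agmon's weighted energy estimates \cite{Agmon}, and
Lemma~\ref{lem:A} is in the spirit of Friedrichs' commutator lemma. From
\cite{RT} we borrow the use of Morrey's inequality and the idea behind
Lemma~\ref{lem:gamma}~(iii), but none of its results. Our contribution is the
way these tools are combined, together with the two-sided bound in
Theorem~\ref{th:two}.

\subsection{The Klein-Gordon equation}
Fix $d\in\N$, a mass $m>0$ and an exponent $p\in(d,\infty]$. In $L^2(\R^d)$ let
$H_0:=-\Delta+m^2$ and, for a bounded real-valued potential $V$,
\[
  T_V(z):=H_0-(V-z)^2,\qquad \dom T_V(z)=H^2(\R^d),\qquad z\in\C.
\]
The spectrum $\sigma(T_V)$ is the set of all $z$ for which $T_V(z)$ has no
bounded inverse. We write
\[
  \Sigma:=(-\infty,-m]\cup[m,\infty),\qquad \sd(T_V):=\sigma(T_V)\setminus\Sigma,
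\]
and $\dH$ for the Hausdorff distance. Our assumptions are those of
\cite[Hyp.~1.1]{RT}.

\begin{hyp}\label{hyp}
The potential $V\in W^{1,p}(\R^d)$ is real-valued and, for some $M>0$,
\begin{equation}\label{eq:HM}
  \|V\|_{W^{1,p}(\R^d)}\le M,\qquad
  |V(x)|\le M(1+|x|^2)^{-\frac12},\quad x\in\R^d. \tag{$H_M$}
\end{equation}
\end{hyp}

Point values of $V$ refer to its continuous representative. All constants will
be expressed through
\begin{equation}\label{eq:constants}
  \alpha:=1-\frac dp,\qquad
  \kappa:=\max\Big\{d,\,m,\,\frac{2dM}{\alpha}\Big\},\qquad
  n_0:=\lceil150\kappa^3\rceil .
\end{equation}
The main result is \cite[Thm.~1.2]{RT}, which we state as follows.

\begin{theorem}\label{th:main}
There are arithmetic algorithms $\Gamma_n$, $n\in\N$, independent of $M$ and
each reading finitely many values $V(x)$, $x\in\Q^d$, such that for every $V$
satisfying Hypothesis~{\rm\ref{hyp}}
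\begin{alignat}{2}
  \dH\big(\Gamma_n(V),\sigma(T_V)\big)&\to0 &\qquad&\text{as }n\to\infty,
  \tag{i}\label{eq:i}\\
  \sup_{z\in\sigma(T_V)}\dist(z,\Gamma_n(V))&\le\frac1n &&\text{for all }n\ge n_0.
  \tag{ii}\label{eq:ii}
\end{alignat}
Hence, if $M$ is known, the algorithms $\Gamma_{n+n_0}$ satisfy \eqref{eq:i},
and they satisfy \eqref{eq:ii} for all $n\in\N$.
\end{theorem}

Since $\sigma(T_V)$ contains the unbounded set $\Sigma$, an output is always a
finite list of points, which stands for the union of these points with $\Sigma$.

The proof of Theorem~\ref{th:main} occupies
Sections~\ref{sec:prelim}--\ref{sec:proof}. The only inequalities it takes from
the literature are textbook ones, notably those of Morrey and Poincar\'e. In
\cite[Thm.~6.9]{RT} convergence is also formulated for the part of the spectrum
off $\Sigma$. The next theorem covers this formulation (see
Remark~\ref{rem:rays}) and adds an error bound in the opposite direction. It is
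proved in Section~\ref{sec:two} and is not needed for Theorem~\ref{th:main}.

\begin{theorem}\label{th:two}
There are arithmetic algorithms $D_n$, $n\in\N$, independent of $M$, which
compute finite sets $D_n(V)\subset\C\setminus\Sigma$ from point values of $V$,
such that for every $V$ satisfying Hypothesis~{\rm\ref{hyp}}
\[
  \dH\big(\Sigma\cup D_n(V),\sigma(T_V)\big)\le\frac1n\quad\text{for }n\ge n_0,
  \qquad
  \lim_{n\to\infty}\dH\big(D_n(V),\sd(T_V)\big)=0 .
\]
If $\sd(T_V)=\emptyset$, the last claim means that $D_n(V)=\emptyset$ for large $n$.
\end{theorem}

\subsection{The SCI Hierarchy}
We need only the lowest levels of the hierarchy; see \cite{AHS} for the general
theory. An \emph{arithmetic algorithm} reads finitely many values $V(x)$,
$x\in\Q^d$, possibly chosen adaptively, and performs finitely many arithmetic
operations and comparisons of real numbers. A sequence of such algorithms is
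executed by one machine which receives $n$ as input, and $m,d,p$ are constants
of this machine. The problem of computing $\sigma(T_V)$ for $V$ in a class
$\Omega$ belongs to $\Delta_2^A$ if some such sequence satisfies \eqref{eq:i}
for all $V\in\Omega$. It belongs to $\Pi_1^A$ if, in addition, there are closed
sets $X_n(V)\supset\sigma(T_V)$ with $\dH(X_n(V),\Gamma_n(V))\le\frac1n$ for all
$n$, and to $\Delta_1^A$ if even $\dH(\Gamma_n(V),\sigma(T_V))\le\frac1n$ for
all $n$.

Let $\Omega_{p,M}$ be the class of real potentials with \eqref{eq:HM} and let
$\Omega_p:=\bigcup_{M>0}\Omega_{p,M}$.

\begin{cor}
The Klein-Gordon spectral problem is in $\Delta_2^A$ for $\Omega_p$. For
$\Omega_{p,M}$ it is in $\Pi_1^A$, and in fact in $\Delta_1^A$.
\end{cor}

\begin{proof}
The first two claims, which form \cite[Cor.~2.9]{RT}, follow from
Theorem~\ref{th:main}, with $X_n(V)$ the closed $\frac1n$-neighbourhood of
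$\Gamma_{n+n_0}(V)$. For the third, use $\Sigma\cup D_{n+n_0}(V)$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

From now on $V$ satisfies Hypothesis~\ref{hyp}, and $\|\cdot\|$ denotes the norm
of $L^2(\R^d)$ or the corresponding operator norm. Let $|x|_\infty:=\max_j|x_j|$.
Morrey's inequality states that
$|V(x)-V(y)|\le\frac2\alpha|x-y|_\infty^\alpha\sum_j\|\partial_jV\|_{L^p}$, see
\cite[proof of Thm.~9.12]{Brezis}. Therefore
\begin{equation}\label{eq:V}
  |V(x)|\le\kappa\min\{1,|x|^{-1}\},\qquad
  |V(x)-V(y)|\le\kappa|x-y|_\infty^\alpha ,
\end{equation}
and this is all we shall use about $V$. If $U$ is real and
$\|U\|_\infty\le\kappa$, factorising the difference of two squares gives
\begin{equation}\label{eq:pert}
  \|T_U(z)-T_V(w)\|\le\big(\|U-V\|_\infty+|z-w|\big)\big(2\kappa+|z|+|w|\big),
  \qquad z,w\in\C.
\end{equation}

\subsection{Spectrum and residuals}
The smallest residual at $z\in\C$ is
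\[
  \gamma(z):=\inf\big\{\|T_V(z)u\| \,\big|\, u\in H^2(\R^d),\ \|u\|=1\big\}.
\]

\begin{lemma}\label{lem:gamma}
\begin{enumi}
\item The function $\gamma$ is continuous and its zero set is $\sigma(T_V)$.
\item $\Sigma\subset\sigma(T_V)$.
\item If $|z|\ge2\kappa$, then $\gamma(z)\ge\dist(z,\Sigma)$.
\end{enumi}
\end{lemma}

\begin{proof}
(i) Continuity follows from \eqref{eq:pert}, and clearly $\gamma(z)=0$ implies
$z\in\sigma(T_V)$. If $\gamma(z)>0$, the closed operator $T_V(z)$ is injective
with closed range. Its adjoint $T_V(\bar z)$ is injective too, because
$T_V(\bar z)\bar u=\overline{T_V(z)u}$. Thus $T_V(z)$ is bijective, and
$\|T_V(z)^{-1}\|=1/\gamma(z)$.

(ii) For $z\in\Sigma$ choose $\xi\in\R^d$ with $|\xi|^2+m^2=z^2$, and let
$\psi\in C_0^\infty(\R^d\setminus\{0\})$, $\|\psi\|=1$. The unit vectors
$u_k(x):=k^{-d/2}\psi(x/k)\e^{\I\xi\cdot x}$ satisfy $(H_0-z^2)u_k\to0$ and
$V(V-2z)u_k\to0$ as $k\to\infty$. Hence $\gamma(z)=0$.

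(iii) For $u\in H^2(\R^d)$ with $\|u\|=1$ we have
$\langle T_V(z)u,u\rangle=c+2\beta z-z^2$ with the real numbers
$\beta:=\langle Vu,u\rangle$ and $c:=\|\nabla u\|^2+m^2-\|Vu\|^2\ge-\kappa^2$.
Therefore
\[
  |z|\,\|T_V(z)u\|\ge\big|\im\big(\bar z\langle T_V(z)u,u\rangle\big)\big|
  =|\im z|\,\big(c+|z|^2\big)\ge\tfrac34|z|^2\,|\im z|,
\]
and so $\gamma(z)\ge\frac32|\im z|$. On the other hand, since
$|z|-|\re z|\le|\im z|$, one of the two points $\pm|z|\in\Sigma$ lies within
$\sqrt2\,|\im z|$ of $z$.
\end{proof}

\subsection{Localisation of approximate eigenfunctions}
The following lemma is the key to the error bound.

\begin{lemma}\label{lem:loc}
Let $|\lambda|\le2\kappa$, $\lambda\notin\Sigma$ and $L\ge1$. If
$u\in H^2(\R^d)$, $\|u\|=1$ and $\|T_V(\lambda)u\|\le1/L$, then
\[
  \|\nabla u\|\le4\kappa,\qquad
  \int_{|x|\ge L}|u|^2\,dx\le\frac{10\kappa^2}{L\dist(\lambda,\Sigma)^2}.
\]
\end{lemma}

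\begin{proof}
Let $f:=T_V(\lambda)u$. The first bound follows from
\[
  \|\nabla u\|^2+m^2=\langle f,u\rangle+\langle(V-\lambda)^2u,u\rangle\le1+9\kappa^2 .
\]
For the second, let $\eta(x):=\min\{|x|/L,1\}$ and $b:=\int\eta|u|^2>0$.
Multiplying $T_V(\lambda)u=f$ by $\eta\bar u$ and integrating by parts, we obtain
\[
  \int\eta|\nabla u|^2+(m^2-\lambda^2)\,b
  =\int\eta f\bar u+\int\eta V(V-2\lambda)|u|^2-\int\bar u\,\nabla\eta\cdot\nabla u .
\]
Since $\eta|V|\le\kappa/L$ and $|\nabla\eta|\le1/L$, the right-hand side has
modulus at most $(1+5\kappa^2+4\kappa)/L\le10\kappa^2/L$. The left-hand side
equals $b(t-\lambda)(t+\lambda)$ with
$t:=(m^2+b^{-1}\int\eta|\nabla u|^2)^{1/2}$. As $\pm t\in\Sigma$, its modulus is
at least $b\dist(\lambda,\Sigma)^2$. It remains to note that $\eta(x)=1$ for
$|x|\ge L$.
\end{proof}

\section{Definition of the algorithm}\label{sec:alg}

\subsection{Preparations}
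Let $q:=\lceil3/\alpha\rceil$. For $n\in\N$ we choose a smoothing length, a mesh
width and a box size by
\begin{equation}\label{eq:par}
  \eps:=n^{-q},\qquad h=h_n:=\eps^3,\qquad L:=h^{-2};
  \qquad\text{note that }\ \eps\le\eps^\alpha\le n^{-3}.
\end{equation}
Let $\cQ_n$ be the set of cubes $Q=x_Q+[0,h)^d$, $x_Q\in h\Z^d$, which tile
$[-L,L)^d$, and let $\chi_Q$ be the indicator function of $Q$. The algorithm
sees the potential only through the step function
$V_n:=\sum_{Q\in\cQ_n}V(x_Q)\chi_Q$. By \eqref{eq:V},
\begin{equation}\label{eq:Vn}
  \|V_n\|_\infty\le\kappa,\qquad
  \|V_n-V\|_\infty\le\kappa\max\{h^\alpha,L^{-1}\}\le\kappa n^{-9}.
\end{equation}
Our trial functions are smoothed step functions: we set
\[
  Au:=\phi*u,\quad \phi(x):=\prod_{j=1}^d\frac{\max\{\eps-|x_j|,0\}}{\eps^2},
  \qquad \cH_n:=\spann\{A\chi_Q\,|\,Q\in\cQ_n\}.
\]

\begin{lemma}\label{lem:A}
The operator $A$ is a contraction in $L^2(\R^d)$, commutes with $H_0$ and maps
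$L^2(\R^d)$ into $H^2(\R^d)$. For $u\in H^1(\R^d)$ and bounded continuous
$F:\R^d\to\C$,
\begin{gather*}
  \|\Delta A\|\le4d\eps^{-2},\qquad \|Au-u\|\le\sqrt d\,\eps\|\nabla u\|,\\
  \|AF-FA\|\le\sup_{|x-y|_\infty\le\eps}|F(x)-F(y)| .
\end{gather*}
\end{lemma}

\begin{proof}
The operator $A$ is the Fourier multiplier with symbol
$a(\xi)=\prod_j\big(\frac{\sin(\eps\xi_j/2)}{\eps\xi_j/2}\big)^2$. Since
$0\le a\le1$ and $\xi_j^2a(\xi)\le4\eps^{-2}$, this proves everything except the
last two bounds. Now $\phi$ is a probability density supported in
$[-\eps,\eps]^d$. So these bounds follow from
$\|u(\cdot-y)-u\|\le|y|\,\|\nabla u\|$ and from
$((AF-FA)u)(x)=\int\phi(x-y)(F(y)-F(x))u(y)\,dy$, respectively.
\end{proof}

\subsection{The residual test}

\begin{de}[Spectral algorithm]\label{de:alg}
Let $\cL_n:=\{z\in n^{-2}(\Z+\I\Z)\,|\,|z|\le n\}$ and
\[
  E_n:=\Big\{z\in\cL_n\,\Big|\,\|T_{V_n}(z)v\|<\tfrac1n\|v\|
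  \text{ for some }v\in\cH_n\Big\},\qquad \Gamma_n(V):=\Sigma\cup E_n .
\]
\end{de}

\begin{lemma}\label{lem:arith}
The set $E_n$ can be computed from the values $V(x_Q)$, $Q\in\cQ_n$, by finitely
many arithmetic operations and comparisons, without knowledge of $M$.
\end{lemma}

\begin{proof}
As $\eps/h$ is an integer, $b_Q:=A\chi_Q$ is a product of $d$ compactly
supported piecewise quadratic functions of one variable, with knots in $h\Z$ and
explicit rational coefficients. Hence $b_Q$ and $T_{V_n}(z)b_Q$ are polynomials
on each cell of the lattice $h\Z^d$, and they vanish on all but finitely many
cells. Integrating these polynomials, we obtain the Hermitian matrix
\[
  G(z):=\Big(\langle T_{V_n}(z)b_{Q'},T_{V_n}(z)b_Q\rangle
        -n^{-2}\langle b_{Q'},b_Q\rangle\Big)_{Q,Q'\in\cQ_n}
\]
exactly from $m$, $z$ and the values $V(x_Q)$. A point $z\in\cL_n$ lies in $E_n$
if and only if $G(z)$ is not positive semidefinite, i.e.\ if and only if one of
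its principal minors is negative.
\end{proof}

\begin{remark}
The matrices $G(z)$ have $2^dn^{9qd}$ rows. We chose the parameters to keep the
proof short and make no claim of practical efficiency; for numerical results
see \cite[Sect.~7]{RT}.
\end{remark}

\section{Proof of the main theorem}\label{sec:proof}

The next proposition compares $E_n$ with two sublevel sets of $\gamma$.

\begin{prop}[Error bounds]\label{prop}
Let $n\ge n_0$.
\begin{enumi}
\item If $z\in E_n$, then $\gamma(z)<2/n$.
\item If $\gamma(\lambda)<h_n^2$ and $\dist(\lambda,\Sigma)>1/n$, then there is
$z\in E_n$ with $|z-\lambda|\le n^{-2}$.
\end{enumi}
\end{prop}

\begin{proof}
(i) By \eqref{eq:pert} and \eqref{eq:Vn} we have
$\|T_{V_n}(z)-T_V(z)\|\le\kappa n^{-9}(2\kappa+2n)\le1/n$, and
$\cH_n\subset H^2(\R^d)$.

(ii) Since $h^2\le1/n$, Lemma~\ref{lem:gamma}~(iii) shows that
$|\lambda|<2\kappa$. Choose $u\in H^2(\R^d)$ with $\|u\|=1$ such that
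$f:=T_V(\lambda)u$ satisfies $\|f\|\le h^2=1/L$. Let $s$ be the step function
which equals the mean value of $u$ on each $Q\in\cQ_n$ and vanishes elsewhere.
Poincar\'e's inequality on a cube of side $h$ reads
$\|u-s\|_{L^2(Q)}\le\frac h\pi\|\nabla u\|_{L^2(Q)}$. Together with
Lemma~\ref{lem:loc} it gives
\[
  \|u-s\|^2\le\frac{h^2}{\pi^2}\,16\kappa^2+10\kappa^2n^2h^2\le(4\kappa nh)^2 .
\]
We claim that $v:=As\in\cH_n$ passes the test in Definition~\ref{de:alg} at a
lattice point near $\lambda$. First, by Lemma~\ref{lem:A} and \eqref{eq:par},
\[
  \|v-u\|\le\|s-u\|+\|Au-u\|\le4\kappa nh+4\kappa\sqrt d\,\eps
  \le8\kappa^2n^{-3}\le\tfrac12,
\]
so $\|v\|\ge\frac12$. Next, let $F:=(V-\lambda)^2$. Since $A$ commutes with $H_0$,
\[
  T_V(\lambda)v=Af+(AF-FA)u+T_V(\lambda)A(s-u).
\]
From $|V-\lambda|\le3\kappa$, \eqref{eq:V} and Lemma~\ref{lem:A} we get
\[
  \|AF-FA\|\le6\kappa^2\eps^\alpha,\qquad
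  \|T_V(\lambda)A\|\le4d\eps^{-2}+m^2+9\kappa^2\le14\kappa^2\eps^{-2}.
\]
Using $h=\eps^3$ and \eqref{eq:par}, we conclude that
\[
  \|T_V(\lambda)v\|\le h^2+6\kappa^2\eps^\alpha+56\kappa^3n\eps
  \le63\kappa^3n^{-2}\le126\kappa^3n^{-2}\|v\|.
\]
Finally, choose $z\in n^{-2}(\Z+\I\Z)$ with $|z-\lambda|\le n^{-2}$. Then
$|z|\le3\kappa\le n$, so $z\in\cL_n$. By \eqref{eq:pert} and \eqref{eq:Vn},
$\|T_{V_n}(z)-T_V(\lambda)\|\le7\kappa(\kappa n^{-9}+n^{-2})\le14\kappa^2n^{-2}$.
As $n\ge150\kappa^3$, it follows that
\[
  \|T_{V_n}(z)v\|\le140\kappa^3n^{-2}\|v\|<\tfrac1n\|v\|,
\]
i.e.\ $z\in E_n$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{th:main}}]
By Lemma~\ref{lem:arith}, the algorithms $\Gamma_n$ are arithmetic and
independent of $M$.

\underline{Step 1: No spectral pollution.}
Let $\delta>0$. On the set $\{z\,|\,\dist(z,\sigma(T_V))\ge\delta\}$ the
function $\gamma$ has a positive lower bound. For $|z|\le2\kappa$ this follows
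from Lemma~\ref{lem:gamma}~(i) by compactness, and for $|z|\ge2\kappa$ from
Lemma~\ref{lem:gamma}~(ii),~(iii). By Proposition~\ref{prop}~(i), $E_n$ does not
meet this set for large $n$. Since $\Sigma\subset\sigma(T_V)$, this shows that
$\sup_{z\in\Gamma_n(V)}\dist(z,\sigma(T_V))\to0$.

\underline{Step 2: No spectral invisibility.}
Let $n\ge n_0$ and $\lambda\in\sigma(T_V)$, so that $\gamma(\lambda)=0$. Either
$\dist(\lambda,\Sigma)\le1/n$, or $\dist(\lambda,E_n)\le n^{-2}$ by
Proposition~\ref{prop}~(ii). This proves \eqref{eq:ii} and, together with
Step~1, also \eqref{eq:i}.
\end{proof}

\section{Improvement to two-sided error bounds}\label{sec:two}

It is classical that every bounded component of a pseudospectrum contains a
spectral point, by the maximum principle; see e.g.\ \cite{TE}. We combine this
argument with Proposition~\ref{prop}, applied at two different levels.

We also need the well-known fact that $\sd(T_V)$ consists of eigenvalues and has
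no accumulation point outside $\Sigma$. Indeed, on the connected open set
$\C\setminus\Sigma$ we have $T_V(z)=(I-K(z))(H_0-z^2)$, where
$K(z):=V(V-2z)(H_0-z^2)^{-1}$ is holomorphic, and compact by \eqref{eq:V} and
Rellich's theorem. By the analytic Fredholm theorem \cite[Thm.~VI.14]{RS}, such
a family $I-K(z)$ is either nowhere invertible, or invertible outside a set
without accumulation points in the domain, on which it has a non-trivial kernel.
Lemma~\ref{lem:gamma}~(iii) rules out the first case and also shows that
$\sd(T_V)$ is bounded.

\begin{de}[Stopping rule]\label{de:stop}
Fix $n\in\N$. For $k\in\N$ let $N_k:=2h_k^{-2}\ge k$ and
\[
  Y_k:=\big\{z\in E_{N_k}\,\big|\,\dist(z,\Sigma)>\tfrac1{2n}\big\}.
\]
Run through the pairs of integers $4n\le j\le k$, ordered first by $k$ and then
by $j$, until
\begin{equation}\label{eq:stop}
  \big|\,|z-w|-j^{-1}\big|>k^{-2}\qquad\text{for all }z\in Y_k,\ w\in E_k .
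\end{equation}
Then output $D_n(V):=Y_k$.
\end{de}

\begin{proof}[Proof of Theorem {\rm\ref{th:two}}]
After squaring, all comparisons in Definition~\ref{de:stop} are arithmetic, and
none of them involves $M$.

\underline{Step 1: The search stops for every $n$.}
The set $Z:=\{\lambda\in\sigma(T_V)\,|\,\dist(\lambda,\Sigma)\ge\frac1{4n}\}$ is
finite. Fix $j\ge4n$ such that no two points of $Z$ have distance $1/j$. If
\eqref{eq:stop} failed for all $k\ge j$, there would be $z_k\in Y_k$ and
$w_k\in E_k$ with $|z_k-w_k|\to1/j$. By Proposition~\ref{prop}~(i),
$\gamma(z_k)\to0$ and $\gamma(w_k)\to0$. By Lemma~\ref{lem:gamma}~(iii),
$(z_k)$ is bounded, and hence so is $(w_k)$. Along a subsequence they converge to
points $z,w\in\sigma(T_V)$ with $|z-w|=1/j\le\frac1{4n}$ and
$\dist(z,\Sigma)\ge\frac1{2n}$. Then $z,w\in Z$, a contradiction.

From now on let $n\ge n_0$, and let $(j,k)$ be the pair at which the search stops.

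\underline{Step 2: Every $z\in D_n(V)$ lies within $1/n$ of $\sd(T_V)$.}
Let $B$ be the closed disc with centre $z$ and radius $1/j$. All its points have
distance greater than $\frac1{4n}\ge\frac1k$ from $\Sigma$. By \eqref{eq:stop},
no point of $\partial B$ lies within $k^{-2}$ of $E_k$. Hence
$\gamma\ge h_k^2$ on $\partial B$ by Proposition~\ref{prop}~(ii), whereas
$\gamma(z)<2/N_k=h_k^2$ by Proposition~\ref{prop}~(i). If $B$ contained no
spectral point, $T_V(\cdot)^{-1}$ would be holomorphic near $B$, and its norm
$1/\gamma$ would be larger at the centre than anywhere on $\partial B$. This
contradicts Cauchy's formula. Thus $B$ meets $\sd(T_V)$.

\underline{Step 3: Every $\lambda\in\sigma(T_V)$ with $\dist(\lambda,\Sigma)>1/n$
lies within $1/n$ of $D_n(V)$.}
Proposition~\ref{prop}~(ii) yields $z\in E_{N_k}$ with
$|z-\lambda|\le N_k^{-2}\le\frac1{2n}$, and then $z\in Y_k$.

Steps 2 and 3 and Lemma~\ref{lem:gamma}~(ii) prove the first claim. For the
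second, let $\delta>0$ and cover the bounded set $\sd(T_V)$ by finitely many
discs of radius $\delta$ with centres in $\sd(T_V)$. For large $n$, Step~3
applies to all the centres. With Step~2 this gives
$\dH(D_n(V),\sd(T_V))\le\delta+1/n$.
\end{proof}

\begin{remark}\label{rem:rays}
If $M$ is known, the output $\Sigma\cup D_{n+n_0}(V)$ has both properties stated
in \cite[Thm.~6.9]{RT}: its part off $\Sigma$ converges to $\sd(T_V)$, and it
comes within $1/n$ of every point of $\sd(T_V)$ for all $n$. In the second
property the rays have to be counted as part of the output, here as well as
in~\cite{RT}.

To see this, let $d=1$ and let $D_n$ be any algorithms on $\Omega_{p,M}$ with
$\dH(D_n(V),\sd(T_V))\to0$. Then $D_n(0)=\emptyset$ for some $n$. Choose a
non-zero $V\in C_0^\infty(\R)\cap\Omega_{p,M}$ with $-m<V\le0$ which vanishes at
the finitely many points read in computing $D_n(0)$. Then $D_n(V)=\emptyset$.
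However, $T_V(0)$ is uniformly positive, while $T_V(m)=-\Delta-|V|(|V|+2m)$ has
negative spectrum, as one sees by testing with $\psi(x/k)$ for large $k$, where
$\psi\in C_0^\infty(\R)$ equals $1$ near $0$. By continuity, the bottom of the
spectrum of the selfadjoint operator $T_V(\lambda)$ is $0$ for some
$\lambda\in(0,m)$. Thus $\sd(T_V)\ne\emptyset$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Agmon}
S.~Agmon.
\emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}.
Princeton University Press, 1982.

\bibitem{AHS}
J.~Ben-Artzi, M.~J. Colbrook, A.~C. Hansen, O.~Nevanlinna, and M.~Seidel.
Computing spectra -- On the Solvability Complexity Index hierarchy and towers of algorithms.
arXiv:1508.03280.

\bibitem{Brezis}
H.~Brezis.
\emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations}.
Springer, 2011.

\bibitem{BLW}
A.~Buchinger, M.~Lindner, and M.~Wittig.
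Localizing spectra and pseudospectra of a class of unbounded operators on Hilbert space.
arXiv:2611.34335, 2026.

\bibitem{CCL}
S.~N. Chandler-Wilde, R.~Chonchaiya, and M.~Lindner.
On spectral inclusion sets and computing the spectra and pseudospectra of bounded linear operators.
\emph{J. Spectr. Theory}, 14:719--804, 2024.

\bibitem{CD}
M.~J. Colbrook and C.~Drysdale.
Universal methods for nonlinear spectral problems.
\emph{J. Spectr. Theory}, 16:601--644, 2026.

\bibitem{CH}
M.~J. Colbrook and A.~C. Hansen.
The foundations of spectral computations via the Solvability Complexity Index hierarchy.
\emph{J. Eur. Math. Soc.}, 25:4639--4718, 2023.

\bibitem{Hansen}
A.~C. Hansen.
On the Solvability Complexity Index, the $n$-pseudospectrum and approximations of spectra of operators.
\emph{J. Amer. Math. Soc.}, 24:81--124, 2011.

\bibitem{RS}
M.~Reed and B.~Simon.
\emph{Methods of Modern Mathematical Physics I: Functional Analysis}.
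Academic Press, 1980.

\bibitem{Roesler}
F.~R\"osler.
On the Solvability Complexity Index for unbounded selfadjoint operators and Schr\"odinger operators.
arXiv:1902.11087, 2019.

\bibitem{RT}
F.~R\"osler and C.~Tretter.
Computing Klein-Gordon spectra.
arXiv:2210.12516, 2022. Statement numbers refer to the arXiv version.

\bibitem{TE}
L.~N. Trefethen and M.~Embree.
\emph{Spectra and Pseudospectra}.
Princeton University Press, 2005.

\end{thebibliography}

\end{document}
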